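# Prestress stability of coned polytopes without mixed volumes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pachyli, Prosanov and Winter proved that the 1-skeleton of a convex polytope, coned over an interior point, is prestress stable. Their proof, and its later shortening by Winter, rest on Izmestiev's theorem on the Hessian of the volume. That theorem in turn rests on Minkowski's second inequality and on Bol's description of its equality cases. We give a short, complete proof that assumes none of these results and no Schläfli formula. It consists of one integration by parts and one induction on the dimension.

## 1. The theorem and its earlier proofs

Let $P\subset\mathbb R^d$ be a convex polytope with vertices $p_1,\dots,p_n$ and an interior point $p_\star$. Write $i\sim j$ if $p_ip_j$ is an edge of $P$. The *coned polytope framework* has joints $p_1,\dots,p_n,p_\star$. Its edges are the edges of $P$ and the $n$ cone edges $\star i$.

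A *first-order motion* assigns a vector $q_u\in\mathbb R^d$ to each joint so that $\langle p_u-p_v,q_u-q_v\rangle=0$ on every edge $uv$. It is *trivial* if $q_u=Bp_u+c$ with $B$ skew-symmetric. A *stress* assigns a number $\omega_{uv}$ to each edge so that $\sum_v\omega_{uv}(p_v-p_u)=0$ at every joint $u$.

**Theorem** ([PPW, Theorem 1.1]). *Every coned polytope framework has a stress $\omega$, positive on the edges of $P$ and negative on the cone edges, such that*
$$\sum_{\text{edges }uv}\omega_{uv}\,|q_u-q_v|^2>0$$
*for every non-trivial first-order motion $q$.*

Thus the framework is prestress stable, and hence second-order rigid, in the sense of Connelly and Whiteley [CW]. Because of the signs, this also holds for the tensegrity with cables on the edges of $P$ and struts on the cone edges.

### Previous work

Winter [W1] proved that these frameworks are rigid. Connelly, Gortler, Theran and Winter [CGTW] showed that the Theorem follows from two facts about a particular stress, now called the Wachspress stress.

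1. **Stress-flex orthogonality.** Every first-order motion with $q_\star=0$ satisfies $\sum_i\omega_{\star i}q_i=0$. Pachyli, Prosanov and Winter [PPW] deduced this from the vector-valued Schläfli formula of Schlenker and Souam. Winter [W2], in a note on the infinitesimal Stoker conjecture, then reduced it to the divergence theorem on the facets of the polar polytope.

2. **Izmestiev's theorem** [I]. The Hessian of the volume of the polar polytope, as a function of its support numbers, has exactly one positive eigenvalue and has corank $d$. Izmestiev derives this from Minkowski's second inequality for mixed volumes and from Bol's theorem [B] on its equality cases. See [SvH2] for a modern treatment of those cases.

The simplest earlier proof that I know is [PPW] with the shortcut of [W2]. There the first fact is easy and the depth lies in the second, which is quoted. Indeed, [W2] names Minkowski's inequality and Bol's condition as the ingredients left hidden. The equality case is essential, since it gives the strict inequality in the Theorem.

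### What is new

The contribution is the proof, which is simpler in two ways.

- **The deep input is removed.** Section 3 replaces Izmestiev's argument, Minkowski's inequality and Bol's theorem together by one short induction. It treats all polytopes directly and includes the equality case.
- **The rest comes from one identity.** We define the stress by integrating over the normal fan of $P$. Identity (1) below then gives both equilibrium and stress-flex orthogonality, with no dihedral angles and no comparison with the Izmestiev matrix.

We use only calculus, the spectral theorem for symmetric matrices, and basic facts about polyhedra, as in [Z].

Several ideas are borrowed. The division into two facts is from [CGTW]. Integrating a motion by parts against a linear function is the idea of [W2], which also contains the standard skew-symmetry argument that ends Section 2. The exponential weight is modelled on the Brascamp–Lieb variance inequality [BL]. The eigenvalue computation in Step 2 of Section 3 follows the Bochner method of Shenfeld and van Handel [SvH1].

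The polyhedral argument of [SvH1] treats simple polytopes and reaches the others by approximation, which loses the equality case. For us it would give strictness only for simplicial $P$, where there are no non-trivial motions to block. The device that handles every $P$ is the overlap term $\Delta$ in identity (7).

## 2. The stress, and the proof of the Theorem

Put $p_\star=0$, and let
$$h(x)=\max_i\,\langle p_i,x\rangle,\qquad N_i=\{x: h(x)=\langle p_i,x\rangle\}.$$
Since $0$ is interior to $P$, we have $h(x)\ge c|x|$ for some $c>0$. The normal cones $N_i$ are $d$-dimensional, contain no line, and tile $\mathbb R^d$. The facets of $N_i$ are the walls $N_{ij}=N_i\cap N_j$ with $j\sim i$, and $p_j-p_i$ is an outer normal of $N_i$ along $N_{ij}$.

Define positive numbers
$$a_i=\int_{N_i}e^{-h},\qquad w_{ij}=w_{ji}=\frac1{|p_i-p_j|}\int_{N_{ij}}e^{-h}\quad(i\sim j),$$
where walls carry $(d-1)$-dimensional measure. Set
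$$\omega_{ij}=w_{ij},\qquad \omega_{\star i}=-a_i .$$

**Lemma.**

(a) *$\omega$ is a stress. That is, $\sum_{j\sim i}w_{ij}(p_i-p_j)=a_ip_i$ for each $i$, and $\sum_ia_ip_i=0$.*

(b) *Every first-order motion with $q_\star=0$ satisfies $\sum_ia_iq_i=0$.*

*Proof.* Let $\varphi$ be an affine function. Integrating the gradient of $\varphi e^{-h}$ over $N_i$ gives, by the divergence theorem,
$$a_i\nabla\varphi-p_i\int_{N_i}\varphi e^{-h}=\sum_{j\sim i}\frac{p_j-p_i}{|p_j-p_i|}\int_{N_{ij}}\varphi e^{-h}.\tag{1}$$
Taking $\varphi=1$ gives the first equation in (a). Summing that equation over $i$ gives the second.

For (b), take the inner product of (1) with $q_i$ and sum over $i$. The second term on the left vanishes because $\langle p_i,q_i\rangle=0$. On the right, the two contributions of each wall cancel because $\langle p_j-p_i,q_i-q_j\rangle=0$. So $\langle\nabla\varphi,\sum_ia_iq_i\rangle=0$, and $\nabla\varphi$ is arbitrary. ∎

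For $f\in\mathbb R^n$ put
$$E(f)=\sum_{\text{edges }ij\text{ of }P}w_{ij}(f_i-f_j)^2-\sum_ia_if_i^2 .$$
The following inequality is proved in Section 3.

**Proposition.** *If $\sum_ia_if_i=0$, then $E(f)\ge0$. Equality holds only if $f$ is linear, meaning that $f_i=\langle p_i,b\rangle$ for some $b\in\mathbb R^d$ and all $i$.*

*Proof of the Theorem.* Let $q$ be a first-order motion. After subtracting a translation, we may assume $q_\star=0$. By part (b) of the Lemma, the Proposition applies to each of the $d$ coordinates $q^1,\dots,q^d\in\mathbb R^n$ of $q$. Hence
$$\sum_{uv}\omega_{uv}|q_u-q_v|^2=\sum_{k=1}^dE(q^k)\ge0,$$
and equality forces $q_i=Bp_i$ for some matrix $B$.

In that case put $S=B+B^\top$. The edge conditions give $\langle Sp_i,p_i\rangle=0$, and then $\langle Sp_i,p_j\rangle=0$ for $j\sim i$. So $Sp_i$ is orthogonal to all edge directions $p_j-p_i$ at $p_i$, and these span $\mathbb R^d$. Thus $Sp_i=0$ for all $i$. Therefore $S=0$ and $q$ is trivial. ∎

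## 3. Proof of the Proposition

Give $\mathbb R^n$ the inner product $(f,g)=\sum_ia_if_ig_i$, and consider the graph Laplacian
$$(Lf)_i=\frac1{a_i}\sum_{j\sim i}w_{ij}(f_i-f_j).$$
It is self-adjoint and positive semidefinite. Its kernel consists of the constants, because the graph of $P$ is connected. Since $E(f)=(f,Lf)-(f,f)$, the Proposition is equivalent to the following statement:

> If $Lf=\lambda f$ with $f\ne0$ and $\lambda>0$, then $\lambda\ge1$. If $\lambda=1$, then $f$ is linear.

### Moving the walls

For any $f\in\mathbb R^n$, define
$$Z(t)=Z_{P,f}(t)=\int_{\mathbb R^d}\exp\Big(-\max_i\big(\langle p_i,x\rangle-tf_i\big)\Big)\,dx .$$
The index $i$ attains the maximum on the cell
$$N_i(t)=\{x:\langle p_j-p_i,x\rangle\le t(f_j-f_i)\ \text{ for all } j\ne i\}.$$
Comparing $i$ only with its neighbours gives a larger cell,
$$\tilde N_i(t)=\{x:\langle p_j-p_i,x\rangle\le t(f_j-f_i)\ \text{ for all } j\sim i\}.$$
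The cells $N_i(t)$ tile $\mathbb R^d$, while the cells $\tilde N_i(t)$ may overlap. At $t=0$ both equal $N_i$.

Let $m_i(t)\le\tilde m_i(t)$ be the integrals of $e^{tf_i-\langle p_i,x\rangle}$ over $N_i(t)$ and $\tilde N_i(t)$. The $j$-th bounding hyperplane moves outward with speed $(f_j-f_i)/|p_j-p_i|$, and it carries a facet of $N_i$ only if $j\sim i$. The usual first variation formula therefore gives
$$m_i(0)=\tilde m_i(0)=a_i,\qquad m_i'(0)=\tilde m_i'(0)=a_if_i+\sum_{j\sim i}w_{ij}(f_j-f_i)=a_i(f-Lf)_i.\tag{2}$$

(In detail: no two of the hyperplanes are parallel, since no three vertices are collinear. Outside an $O(|t|)$-neighbourhood of their pairwise intersections, either cell differs from $N_i$ just by slabs over the facets of $N_i$. That neighbourhood contributes $O(t^2)$, because for $|t|\le 1$ the cells lie in a fixed translate of $N_i$, on which the integrand decays exponentially.)

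We have $Z(t)=\sum_im_i(t)$, and differentiation under the integral sign gives $Z'(t)=\sum_if_im_i(t)$. So by (2), $Z$ is twice differentiable at $0$, with
$$Z'(0)=\sum_ia_if_i,\qquad Z''(0)=(f,f-Lf)=-E(f).\tag{3}$$

Adding a constant to $f$ adds a linear function of $t$ to $\log Z$. When computing $(\log Z)''(0)$ we may therefore assume $Z'(0)=0$. By (3), the Proposition for $P$ then implies that for **every** $f\in\mathbb R^n$,
$$(\log Z_{P,f})''(0)\le0,\quad\text{with equality only if } f_i=\langle p_i,\beta\rangle-\gamma\text{ for some }\beta,\gamma\text{ and all } i.\tag{4}$$

### The induction

Suppose $d=1$. Then $n=2$, and part (a) of the Lemma says that $f_i=p_i$ is an eigenvector of $L$ with eigenvalue $1$. The other eigenvalue is $0$, so the Proposition holds.

Now let $d\ge2$, and assume the Proposition, and hence (4), in dimension $d-1$. Let $Lf=\lambda f$ with $f\neq0$ and $\lambda>0$.

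**Step 1. Each enlarged cell is an instance of dimension $d-1$.**

Fix $i$. Choose linear coordinates $x=(y,s)\in\mathbb R^{d-1}\times\mathbb R$ such that $s=\langle p_i,x\rangle$ and the point $(0,1)$ is interior to $N_i$. After multiplication by positive constants, the inequalities defining $\tilde N_i(t)$ take the form
$$\langle r_j,y\rangle-s\le tg_j\qquad(j\sim i).$$
The section of $N_i$ at $s=1$ is $\{y:\langle r_j,y\rangle\le1\text{ for all }j\sim i\}$. It is bounded, and none of its inequalities is redundant. By polarity, the $r_j$ are the vertices of a polytope $R\subset\mathbb R^{d-1}$ with $0$ in its interior.

Integrating $e^{-s}$ over $s\ge\max_j(\langle r_j,y\rangle-tg_j)$ gives
$$\tilde m_i(t)=\text{const}\cdot e^{tf_i}\,Z_{R,g}(t).$$
So $\tilde m_i$ is twice differentiable at $0$, and (4) for $R$ yields
$$\kappa_i:=-(\log\tilde m_i)''(0)\ge0.\tag{5}$$
If $\kappa_i=0$, then $g_j=\langle r_j,\beta\rangle-\gamma$ for some $\beta,\gamma$. The point $b_i$ with coordinates $(\beta,\gamma)$ then satisfies
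$$\langle p_j-p_i,b_i\rangle=f_j-f_i\quad\text{for all }j\sim i,\qquad\text{so that}\quad\tilde N_i(t)=tb_i+N_i.\tag{6}$$

**Step 2. The inequality $\lambda\ge1$.**

Measure the overlap of the enlarged cells by
$$\Delta(t)=\sum_i\big(\tilde m_i(t)-m_i(t)\big)=\sum_i\tilde m_i(t)-Z(t).$$
Since $\Delta\ge0$ and $\Delta(0)=0$, we have $\Delta'(0)=0$ and $\Delta''(0)\ge0$. By (2), (5) and (3),
$$\tilde m_i''(0)=(1-\lambda)^2a_if_i^2-a_i\kappa_i,\qquad Z''(0)=(1-\lambda)(f,f).$$
Substituting these into $\Delta''(0)$ gives
$$\boxed{\ \lambda(\lambda-1)\,(f,f)=\Delta''(0)+\sum_ia_i\kappa_i\ }\tag{7}$$
Every term on the right is non-negative. Hence $\lambda\ge1$.

**Step 3. The case $\lambda=1$.**

Now every term in (7) vanishes. So (6) holds for every $i$, and $\Delta(t)=o(t^2)$. We claim that $b_i=b_j$ whenever $i\sim j$.

Suppose not. By (6), $b_i-b_j$ lies in the hyperplane $H=(p_j-p_i)^\perp$ spanned by the wall $N_{ij}$. The wall contains no line, so after exchanging $i$ and $j$ if necessary, $b_i-b_j\notin N_{ij}$. Hence $b_i-b_j$ violates the inequality of some facet $G$ of the cone $N_{ij}\subset H$. Every point of $b_i-b_j+G$ violates the same inequality, so
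$$(b_i+G)\cap(b_j+N_{ij})=\varnothing .$$

It follows that $b_i+G$ misses $N_i(1)$. Indeed, a common point $x$ would satisfy $\langle p_j-p_i,x\rangle=f_j-f_i$, so it would also lie in $N_j(1)\subseteq b_j+N_j$. Then $x-b_j\in N_j\cap H=N_{ij}$, which we have just excluded.

Disjoint polyhedra are at positive distance, so $b_i+G$ and $N_i(1)$ are at some distance $\varepsilon>0$. By scaling, $tb_i+G$ and $N_i(t)$ are at distance $t\varepsilon$ for $t>0$. Since $\dim G=d-2$, we can choose a basis of $\mathbb R^d$ with $v_1,\dots,v_{d-2}\in G$, with $v_{d-1},v_d\in N_i$, and with $|v_{d-1}|+|v_d|<\varepsilon$. The parallelepiped
$$tb_i+[0,1]v_1+\dots+[0,1]v_{d-2}+[0,t]v_{d-1}+[0,t]v_d$$
then lies in $\tilde N_i(t)\setminus N_i(t)$. Its volume is a positive constant times $t^2$, and it stays in a bounded region for $0<t\le1$. So $\Delta(t)\ge c't^2$ for these $t$, with $c'>0$. This contradicts $\Delta(t)=o(t^2)$ and proves the claim.

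The graph of $P$ is connected, so all $b_i$ equal one vector $b$. By (6), $f_i-\langle p_i,b\rangle$ is then independent of $i$. This constant is zero, because $\sum_ia_if_i=0$ (as $\lambda\ne0$) and $\sum_ia_ip_i=0$. Thus $f$ is linear. ∎

## 4. Relation to the earlier statements

Nothing in this section is needed for the proof.

Let $P^\circ=\{h\le1\}$ be the polar polytope. For a $k$-dimensional cone $N$ of the normal fan, $\int_Ne^{-h}=k!\operatorname{vol}_k(N\cap P^\circ)$. Hence $\omega$ is $-(d-1)!$ times the Wachspress stress as written in [PPW]. Our sign is the one for which cables carry positive stress. Part (b) of the Lemma is therefore the weak stress-flex conjecture, [PPW, Theorem 1.2].

Up to a positive factor, $-E$ is the quadratic form of the Izmestiev matrix. So Section 3 is also an elementary proof of Izmestiev's theorem on the signature and corank of that matrix, for arbitrary convex polytopes.
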